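\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{TheoremIntro}{Theorem}
\newtheorem*{Convention}{Notational convention}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mdef}{\coloneqq}
\newcommand{\e}{\mathrm{e}}
\newcommand{\grad}{\nabla}

\begin{document}

\title[The ray transform on Cartan-Hadamard surfaces]{A short proof of
injectivity of the geodesic ray transform on Cartan-Hadamard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on any two-dimensional Cartan-Hadamard manifold a
$C^1$-function with integrable gradient is zero if it integrates to zero
over every geodesic. The proof consists of polar coordinates, Fubini's
theorem and two integrations by parts in one variable. Both injectivity
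theorems of Lehtonen follow, under weaker assumptions on regularity and decay.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

A continuous function on $\mR^2$ which is $O(|x|^{-\eta})$ is determined by
its line integrals. This is proved by Helgason \cite{Hel99} for $\eta>2$
and by Jensen \cite{Jen04} for $\eta>1$. In \cite{Leh16} Lehtonen obtained
two results of this kind on Cartan-Hadamard surfaces, that is, on complete,
simply connected, two-dimensional Riemannian manifolds $(M,g)$ with Gaussian
curvature $K\leq 0$. The purpose of this paper is to give a short common
proof of them.

Let $SM$ be the unit tangent bundle, and let $\gamma_{x,v}$ be the geodesic
with initial data $(x,v)\in SM$. If $f\colon M\to\mR$ is absolutely
integrable along every geodesic, its geodesic ray transform is
$$
  If(x,v)\mdef\int_{-\infty}^\infty f(\gamma_{x,v}(t))\,dt.
$$
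Fix $p\in M$ and write $C_0(M)$ for the continuous functions tending to zero
at infinity. The classes considered in \cite{Leh16} are
\begin{align*}
  E^1_\eta(p,M)&\mdef\{f\in C^1(M)\cap C_0(M)\colon
     |\grad f(x)|\leq C\e^{-\eta d_g(x,p)}\},\\
  P^1_\eta(p,M)&\mdef\{f\in C^1(M)\cap C_0(M)\colon
     |\grad f(x)|\leq C(1+d_g(x,p))^{-\eta-1}\}.
\end{align*}

\begin{TheoremIntro}\label{thm1}
Let $(M,g)$ be a Cartan-Hadamard surface with $-K_0\leq K\leq0$.
If $\eta>\sqrt{K_0}$, then $I$ is injective on $E^1_\eta(p,M)$.
\end{TheoremIntro}

\begin{TheoremIntro}\label{thm2}
Let $(M,g)$ be a Cartan-Hadamard surface with
$|K(x)|\leq C(1+d_g(x,p))^{-\tilde\eta}$ for some $\tilde\eta>2$.
If $\eta>1$, then $I$ is injective on $P^1_\eta(p,M)$.
\end{TheoremIntro}

These contain Theorems 1 and 2 of \cite{Leh16}, which assume $f\in C^2(M)$
and, respectively, $\eta>\frac52\sqrt{K_0}$ and $\eta>\frac32$. The range
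in Theorem \ref{thm2} cannot be enlarged, because the function
$(1+d_g(x,p)^2)^{-1/2}$ lies in $P^1_1(p,M)$ and its ray transform diverges.

The bounds on $|K|$ serve only to make $|\grad f|$ integrable over $M$.
Both theorems are special cases of the following one.

\begin{TheoremIntro}\label{thm3}
Let $(M,g)$ be any Cartan-Hadamard surface. Suppose that $f\in C^1(M)$ is
integrable along every geodesic and that $|\grad f|\in L^1(M)$.
If $If=0$, then $f=0$.
\end{TheoremIntro}

The earlier proofs use the energy method originating with Mukhometov
\cite{Muk77}, applied to the integral $u^f$ of $f$ over geodesic half-lines.
In \cite{Leh16} the Pestov identity of \cite{PSU13} is used on large balls.
This requires a $C^2$-approximation of $u^f$ and pointwise decay of its
derivatives, which is derived from a study of escaping geodesics and their
Jacobi fields. Lehtonen, Railo and Salo \cite{LRS18} combine similar decay
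estimates with inequalities for the Fourier coefficients of $u^f$. For
functions on surfaces they obtain Theorems \ref{thm1} and \ref{thm2} with
$\eta>\frac32\sqrt{K_0}$ and $\eta>2$. Asymptotically hyperbolic and
asymptotically conic manifolds are treated with the Pestov identity in
\cite{GGSU19} and \cite{GLT19}. The last three papers also cover tensor
fields and higher dimensions, which we do not consider.

Our proof is an energy argument too, and its positivity has the same source
as in those works, namely the index form. The simplification comes from two
observations. First, the Jacobi field that appears when $u^f$ is
differentiated with respect to the direction is exactly the Jacobian of polar
coordinates. Hence $\|\grad f\|_{L^1}$ controls this derivative, however
fast the Jacobi field grows. Second, the index form can be written as an
absolutely convergent double integral involving only first derivatives of
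$f$, and Fubini's theorem gives its sign. As a result we need no Pestov
identity, commutator formulas, approximation, exhaustion of $M$ or decay
estimates for $u^f$. The use of a positive Jacobi field along a whole geodesic
is classical and goes back to Hopf \cite{Hop48}. Our double integral is akin
to the chord integrals used for the isoperimetric inequality by Banchoff and
Pohl \cite{BP71}.

Section \ref{sec:setting} collects the geometric facts that we need.
Section \ref{sec:decay} checks that the two decay classes satisfy the
hypotheses of Theorem \ref{thm3}. In Section \ref{sec:u} we differentiate
$u^f$, and in Section \ref{sec:proof} we prove the theorems.

\begin{Convention}
The letter $C$ stands for constants that may depend on $(M,g)$, $p$, $f$ and
the exponents. For $z=(x,v)\in SM$ we write $-z=(x,-v)$.
\end{Convention}

\section{The setting and preliminaries}\label{sec:setting}

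From now on $(M,g)$ is an oriented Cartan-Hadamard surface. We begin with
some textbook facts, see \cite{Pet98} and \cite{Pat99}. Each map $\exp_x$ is
a diffeomorphism and all geodesics are minimizing, so that
\begin{equation}\label{distance}
  d_g(\gamma_{x,v}(t),p)\geq|t|-d_g(x,p).
\end{equation}
Let $\e^{i\theta}v$ be the rotation of $v$ by the angle $\theta$, and put
$iv=\e^{i\pi/2}v$. We write $d\theta$ for arc length on the circles $S_xM$.
By Liouville's theorem the geodesic flow
$\varphi_tz=(\gamma_z(t),\gamma_z'(t))$ preserves the measure
$d\Sigma^3=d\theta\,dV_g$ on $SM$.

The scalar Jacobi equation along $\gamma_z$ is
\begin{equation}\label{jacobi}
  y''(t)+K(\gamma_z(t))y(t)=0,\qquad t\in\mR.
\end{equation}
Let $J_z$ be the solution with $J_z(0)=0$ and $J_z'(0)=1$. Since $K\leq0$,
a solution is convex wherever it is non-negative. Thus $J_z>0$ and
$J_z'\geq1$ on $(0,\infty)$, and the solution with $y(0)=1$, $y'(0)=0$ is
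positive on all of $\mR$. For $z=(x,v)$ we have
\begin{equation}\label{variation}
  \frac{\partial}{\partial\theta}\gamma_{x,\e^{i\theta}v}(t)\Big|_{\theta=0}
  =J_z(t)\,i\gamma_z'(t).
\end{equation}
Accordingly, integration of a function $\psi\geq0$ in polar coordinates
about any point $x$ takes the form
\begin{equation}\label{polar}
  \int_{S_xM}\int_0^\infty\psi(\gamma_{x,v}(t))J_{x,v}(t)\,dt\,d\theta
  =\int_M\psi\,dV_g.
\end{equation}

The following version of Santal\'o's formula lets us integrate over $SM$ one
geodesic at a time.

\begin{Lemma}\label{santalo}
There is a measurable function $\rho>0$ on $SM$ such that
$$
  \int_{SM}F\,d\Sigma^3
  =\int_{SM}\rho(z)\int_\mR F(\varphi_tz)\,dt\,d\Sigma^3(z)
$$
for every measurable $F$ which is non-negative or integrable. In the second
case the inner integral converges absolutely for almost every $z$.
\end{Lemma}

\begin{proof}
Let $w(x)=\e^{-d_g(x,p)}$. By \eqref{distance} we have $0<Iw<\infty$, so we
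may put $\rho(x,v)=w(x)/Iw(x,v)$. Then $\int_\mR\rho(\varphi_{-t}z)\,dt=1$
for all $z$. If $F\geq0$, multiply this by $F(z)$, integrate over $SM$ and
substitute $z\mapsto\varphi_tz$. If $F$ is integrable, apply the result to
its positive and negative parts.
\end{proof}

\section{The geodesic ray transform on the decay classes}\label{sec:decay}

This is the only place where the growth of a Jacobi field is estimated, and
only the rays issuing from $p$ are involved.

\begin{Lemma}\label{classes}
Let $M$ be as in Theorem \ref{thm1} or \ref{thm2}, and let $f$ belong to the
corresponding class. Then $f$ is integrable along every geodesic and
$|\grad f|\in L^1(M)$.
\end{Lemma}

\begin{proof}
Integrate $\grad f$ from $x$ to infinity along a ray issuing from $p$.
As $f\in C_0(M)$, this bounds $|f(x)|$ by $C\e^{-\eta d_g(x,p)}$ or by
$C(1+d_g(x,p))^{-\eta}$, respectively. The first claim now follows from
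\eqref{distance}.

Let $J=J_{p,v}$ and $t\geq0$. By convexity $J\leq tJ'$. In the case of
Theorem \ref{thm1} put $\kappa=\sqrt{K_0}$. Then
$(J'+\kappa J)'\leq\kappa(J'+\kappa J)$, so $J'\leq\e^{\kappa t}$ and
$J\leq t\e^{\kappa t}$. In the case of Theorem \ref{thm2} we have
$$
  (\log J')'=|K|J/J'\leq Ct(1+t)^{-\tilde\eta}.
$$
The right side is integrable, so $J\leq Ct$ uniformly in $v$.
By \eqref{polar}, $\|\grad f\|_{L^1}$ is at most
$$
  C\int_0^\infty t\e^{(\kappa-\eta)t}\,dt
  \qquad\text{or}\qquad
  C\int_0^\infty t(1+t)^{-\eta-1}\,dt,
$$
respectively, and is therefore finite.
\end{proof}

\section{Regularity of $u^f$ along the fibres}\label{sec:u}

In this section $f$ satisfies the hypotheses of Theorem \ref{thm3},
including $If=0$, and $A\mdef\|\grad f\|_{L^1(M)}$. We define on $SM$ the
functions
\begin{align*}
  f_\parallel(x,v)&\mdef d_xf(v),
  & f_\perp(x,v)&\mdef d_xf(iv),\\
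  u^f(z)&\mdef\int_0^\infty f(\gamma_z(t))\,dt,
  & a(z)&\mdef\int_0^\infty J_z(t)f_\perp(\varphi_tz)\,dt.
\end{align*}
Since $|f_\perp|\leq|\grad f|$, formula \eqref{polar} gives
\begin{equation}\label{key}
  \int_{S_xM}\int_0^\infty
  \big|J_{x,v}(t)f_\perp(\varphi_t(x,v))\big|\,dt\,d\theta\leq A
  \qquad\text{for all }x\in M.
\end{equation}
In particular $a$ is defined almost everywhere on each fibre, and
$\int_{S_xM}|a|\,d\theta\leq A$.

\begin{Lemma}\label{vertical}
On each fibre $S_xM$ the function $u^f$ is absolutely continuous, with
$\partial_\theta u^f=a$ almost everywhere. Moreover $|u^f|\leq A$.
\end{Lemma}

\begin{proof}
Fix $(x,v)\in SM$ and put $z_\theta=(x,\e^{i\theta}v)$. By \eqref{variation},
for $t\in\mR$ and $0\leq\beta\leq2\pi$,
\begin{equation}\label{difference}
  f(\gamma_{z_\beta}(t))-f(\gamma_{z_0}(t))
  =\int_0^\beta J_{z_\theta}(t)f_\perp(\varphi_tz_\theta)\,d\theta.
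\end{equation}
Integrate over $t>0$. Fubini's theorem applies by \eqref{key} and yields
$$
  u^f(z_\beta)-u^f(z_0)=\int_0^\beta a(z_\theta)\,d\theta.
$$
Since $If=0$ we have $u^f(z_\pi)=-u^f(z_0)$, so the choice $\beta=\pi$ gives
$2|u^f(z_0)|\leq A$.
\end{proof}

The same computation on the whole line differentiates the equation $If=0$.

\begin{Lemma}\label{orthogonal}
For almost every $z\in SM$, all solutions $y$ of \eqref{jacobi} satisfy
\begin{equation}\label{moment}
  \int_\mR y(t)f_\perp(\varphi_tz)\,dt=0,
  \quad\text{with absolute convergence.}
\end{equation}
\end{Lemma}

\begin{proof}
We have $\gamma_z(-t)=\gamma_{-z}(t)$ and $J_z(-t)=-J_{-z}(t)$, so
\eqref{key} also holds for the integral over $t<0$. We may therefore
integrate \eqref{difference} over $t\in\mR$ and change the order of
integration. The left side gives zero for all $\beta$. Hence \eqref{moment}
holds with $y=J_z$ almost everywhere on each fibre, and so for all $z$
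outside a null set $N\subset SM$.

The set $N\cup\varphi_{-1}(N)$ is null as well. For $z$ outside it,
\eqref{moment} holds for the two non-zero solutions $J_z(t)$ and
$J_{\varphi_1z}(t-1)$ of \eqref{jacobi}. Only the second one vanishes at
$t=1$, so they span all solutions.
\end{proof}

\section{An inequality on the line and proofs of the theorems}\label{sec:proof}

Fix $z\in SM$ and put $G(s,t)\mdef J_{\varphi_sz}(t-s)$. As a function of
$t$, this is the solution of \eqref{jacobi} with value $0$ and derivative
$1$ at $t=s$.

\begin{Lemma}\label{sign}
Let $h\in C(\mR)$ be such that $yh\in L^1(\mR)$ and $\int_\mR yh\,dt=0$ for
all solutions $y$ of \eqref{jacobi}. Then
$$
  \int_\mR h(s)\int_s^\infty G(s,t)h(t)\,dt\,ds\leq0.
$$
\end{Lemma}

\begin{proof}
Let $y$ be a positive solution. Then
$\tilde y(t)=y(t)\int_0^ty(r)^{-2}\,dr$ is another solution, and comparing
initial values at $t=s$ shows that
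$$
  G(s,t)=y(s)\tilde y(t)-\tilde y(s)y(t)=y(s)y(t)\int_s^t\frac{dr}{y(r)^2}.
$$
By the first expression $G(s,t)h(s)h(t)$ is integrable on $\mR^2$. The
second one therefore turns our integral into an absolutely convergent
integral over $s<r<t$, which equals
$$
  \int_\mR\Big(\int_{-\infty}^ryh\,ds\Big)\Big(\int_r^\infty yh\,dt\Big)
  \frac{dr}{y(r)^2}.
$$
The two factors in parentheses have sum zero, so their product is
non-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Consider the function
$$
  F\mdef u^ff_\parallel-af_\perp.
$$
By Lemma \ref{vertical} and \eqref{key},
$$
  \int_{SM}|u^ff_\parallel|\,d\Sigma^3\leq2\pi A^2,\qquad
  \int_{SM}|af_\perp|\,d\Sigma^3\leq A^2.
$$
We integrate $F$ first along the fibres and then along the geodesics.

On a fibre $\partial_\theta f_\perp=-f_\parallel$, so Lemma \ref{vertical}
shows that $F$ is the derivative of the absolutely continuous function
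$-u^ff_\perp$. Its integral over each fibre is thus zero, and
$\int_{SM}F\,d\Sigma^3=0$.

By Lemmas \ref{santalo} and \ref{orthogonal}, for almost every $z$ both
terms of $F$ are integrable along $s\mapsto\varphi_sz$ and \eqref{moment}
holds. Fix such a $z$ and put $h(s)=f_\perp(\varphi_sz)$. Then
$$
  u^f(\varphi_sz)=\int_s^\infty f(\gamma_z(t))\,dt,\qquad
  a(\varphi_sz)=\int_s^\infty G(s,t)h(t)\,dt.
$$
As $f_\parallel(\varphi_sz)=\frac{d}{ds}f(\gamma_z(s))$, integration by parts
gives
$$
  \int_\mR(u^ff_\parallel)(\varphi_sz)\,ds=\int_\mR f(\gamma_z(s))^2\,ds.
$$
There are no boundary terms, because $u^f$ is bounded and the integrable
function $f\circ\gamma_z$ tends to zero along suitable sequences
$s\to\pm\infty$. Furthermore $\int_\mR(af_\perp)(\varphi_sz)\,ds\leq0$ by
Lemma \ref{sign}. Hence
$$
  \int_\mR F(\varphi_sz)\,ds\geq\int_\mR f(\gamma_z(s))^2\,ds.
$$
We multiply by $\rho(z)$, integrate over $SM$ and apply Lemma \ref{santalo}
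to both sides. The result is
$$
  0=\int_{SM}F\,d\Sigma^3\geq2\pi\int_Mf^2\,dV_g,
$$
and so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Lemma \ref{classes} the linear map $I$ is defined on the class in
question, and Theorem \ref{thm3} applies to every element of its kernel.
\end{proof}

\begin{Remark}
Theorem \ref{thm3} holds, with the same proof, on every complete, simply
connected surface without conjugate points. We used $K\leq0$ only to know
that the maps $\exp_x$ are diffeomorphisms, that $J_z(t)>0$ for $t>0$, and
that \eqref{jacobi} has a positive solution. The first two facts are standard
in the absence of conjugate points. For the third, following Hopf
\cite{Hop48}, scale the solutions $G(-n,\cdot)$ by positive constants so that
$y(0)^2+y'(0)^2=1$. A subsequence converges to a non-trivial solution
$y\geq0$. This solution is positive, since any zero of it would be a double
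zero.
\end{Remark}

\begin{thebibliography}{GGSU19}

\bibitem[BP71]{BP71}
T.~F. Banchoff and W.~F. Pohl.
A generalization of the isoperimetric inequality.
\emph{J. Differential Geometry}, 6:175--192, 1971.

\bibitem[GGSU19]{GGSU19}
C.~R. Graham, C.~Guillarmou, P.~Stefanov, and G.~Uhlmann.
X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds.
\emph{Ann. Inst. Fourier}, 69, 2019. arXiv:1709.05053.

\bibitem[GLT19]{GLT19}
C.~Guillarmou, M.~Lassas, and L.~Tzou.
X-ray transform in asymptotically conic spaces.
arXiv:1910.09631, 2019.

\bibitem[Hel99]{Hel99}
S.~Helgason.
\emph{The Radon transform}.
Progress in Mathematics 5, Birkh\"auser, second edition, 1999.

\bibitem[Hop48]{Hop48}
E.~Hopf.
Closed surfaces without conjugate points.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 34:47--51, 1948.

\bibitem[Jen04]{Jen04}
S.~R. Jensen.
Sufficient conditions for the inversion formula for the $k$-plane Radon
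transform in $\mR^n$.
\emph{Math. Scand.}, 94:207--226, 2004.

\bibitem[Leh16]{Leh16}
J.~Lehtonen.
The geodesic ray transform on two-dimensional Cartan-Hadamard manifolds.
arXiv:1612.04800, 2016.

\bibitem[LRS18]{LRS18}
J.~Lehtonen, J.~Railo, and M.~Salo.
Tensor tomography on Cartan-Hadamard manifolds.
\emph{Inverse Problems}, 34:044004, 2018. arXiv:1705.10126.

\bibitem[Muk77]{Muk77}
R.~G. Mukhometov.
The reconstruction problem of a two-dimensional Riemannian metric, and
integral geometry.
\emph{Dokl. Akad. Nauk SSSR}, 232:32--35, 1977.

\bibitem[Pat99]{Pat99}
G.~P. Paternain.
\emph{Geodesic flows}.
Progress in Mathematics 180, Birkh\"auser, 1999.

\bibitem[Pet98]{Pet98}
P.~Petersen.
\emph{Riemannian geometry}.
Graduate Texts in Mathematics 171, Springer, 1998.

\bibitem[PSU13]{PSU13}
G.~P. Paternain, M.~Salo, and G.~Uhlmann.
Tensor tomography on surfaces.
\emph{Invent. Math.}, 193:229--247, 2013.

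\end{thebibliography}

\end{document}
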